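\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\av}{\frac1{2\pi}\int_0^{2\pi}}
\newcommand{\bW}{\overline{W}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}

\title{Necessary and sufficient conditions for regularization\\ in the homogeneous Boltzmann equation\\ with measure initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
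\maketitle

\begin{abstract}
We study the $3D$ spatially homogeneous Boltzmann equation for hard potentials and Maxwell molecules, with an angular cross section $b$ on which no rate of blow-up is imposed. Let $\Lambda(\e)$ be the frequency of the deflections larger than $\e$. We determine exactly when all measures other than Dirac masses are immediately regularized. They become functions if and only if $\Lambda(\e)\to\infty$ as $\e\to0$. Their entropy becomes finite if and only if $\Lambda(\e)/\log\log(1/\e)\to\infty$. They become Schwartz functions if and only if $\Lambda(\e)/\log(1/\e)\to\infty$. The last statement decides, kernel by kernel, Villani's conjecture on the smoothing of measures. The three results rest on a decomposition of the solution into a regular part and a remainder whose mass is exponentially small in $\Lambda(\e)$.
\end{abstract}

\noindent\textit{MSC:} 82C40, 35Q20, 60J76.\quad \textit{Keywords:} Kinetic equations, regularization, absolute continuity, entropy, Hartman--Wintner condition.

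\section{Introduction and results}

\subsection{The Boltzmann equation}

In a spatially homogeneous dilute gas, the distribution $f_t$ of the velocities $v\in\rr^3$ obeys
\begin{equation}\label{be}
\partial_tf_t(v)=\int_{\rr^3}dv_*\int_{\mathbb S^2}d\sigma\,B(|v-v_*|,\cos\theta)\big[f_t(v')f_t(v'_*)-f_t(v)f_t(v_*)\big].
\end{equation}
Here $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$, $v'_*=v+v_*-v'$, and $\theta$ is the angle between $v-v_*$ and $\sigma$. Background can be found in the review of Villani \cite{V}.

\subsection{Assumptions}

Throughout the paper, there are $\gamma\in[0,1]$, $p\in(0,1)$ and a measurable $b\ge0$ such that
\begin{equation}\label{H}\tag{H}
\left\{\begin{array}{l}
B(|v-v_*|,\cos\theta)\sin\theta=|v-v_*|^\gamma b(\theta),\qquad b=0\text{ on }(\pi/2,\pi],\\[1mm]
\int_0^{\pi/2}\theta^pb(\theta)\,d\theta<\infty,\\[1mm]
b\text{ is bounded below by a positive constant on some open interval.}
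\end{array}\right.
\end{equation}
The restriction to $\theta\le\pi/2$ is the usual symmetrization. No lower bound, monotonicity or regular variation is required of $b$ near $0$. We put
\[
\beta(d\theta)=2\pi b(\theta)\,d\theta,\qquad \Lambda(\e)=\beta((\e,\pi/2]).
\]
Grad's cutoff means that $\Lambda$ is bounded. Repulsive forces in $1/r^s$ with $s\ge5$ satisfy \eqref{H} with $\Lambda(\e)\asymp\e^{-2/(s-1)}$. The Debye--Yukawa kernels of \cite{MUXY}, which model potentials $e^{-r^s}/r$, behave like $b(\theta)\asymp\theta^{-1}|\log\theta|^{2/s-1}$ near $0$, so that $\Lambda(\e)\asymp|\log\e|^{2/s}$.

\subsection{Functional spaces}

A measure and its density are denoted by the same letter.
\begin{itemize}
\item $\|\mu\|$ is the total variation of a signed or vector measure on $\rr^3$.
\item $W_j(v)=1+|v|^j$ and $M_j(\mu)=\int W_j\,d|\mu|$.
\item $N_j(u)=M_j(u)+M_j(\nabla u)$ for a function $u$ of bounded variation.
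\item $\lip_b$ is the set of bounded Lipschitz functions, and $\|\mu\|_*=\sup\{\int\phi\,d\mu:|\phi|\le1,\ \lip(\phi)\le1\}$.
\item $\vartheta_hu=u(\cdot+h)$ and $\Delta_h=\vartheta_h-1$. For $a>0$, the Besov space $B^a_{1,\infty}$ is normed by $\|u\|+\sup_{0<|h|\le1}|h|^{-a}\|\Delta_h^nu\|$, for any integer $n>a$; see \cite{Tr}.
\end{itemize}
We will use the Sobolev and Hardy inequalities
\begin{equation}\label{hardy}
\|u\|_{L^{3/2}}\le C\|\nabla u\|,\qquad \sup_{w\in\rr^3}\int\frac{|u(v)|}{|v-w|}W_j(v)\,dv\le C_jN_j(u)\quad(j=0\text{ or }j\ge1).
\end{equation}

\subsection{Weak solutions}

For $\phi\in\lip_b$, set
\[
L\phi(v,v_*)=\int_{\mathbb S^2}B(|v-v_*|,\cos\theta)[\phi(v')-\phi(v)]\,d\sigma.
\]
Since $|v'-v|\le\theta|v-v_*|$, we have $|L\phi|\le C\lip(\phi)|v-v_*|^{1+\gamma}$. The notion of solution below is that of Fournier \cite{F15}.

\begin{defi}
A weak solution to \eqref{be} is a family $(f_t)_{t\ge0}$ of probability measures with constant momentum and constant finite energy, such that for all $\phi\in\lip_b$ and $t\ge0$,
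\[
\int\phi\,df_t=\int\phi\,df_0+\int_0^t\iint L\phi(v,v_*)f_s(dv_*)f_s(dv)\,ds.
\]
\end{defi}

As in \cite{F15}, we consider the solutions for which
\begin{equation}\label{mom}
\sup_{t\ge t_0}M_j(f_t)<\infty\qquad\text{for all }t_0>0,\ j\ge0.
\end{equation}
If $\gamma>0$, such a solution exists for every probability measure $f_0$ with finite energy, by Lu and Mouhot \cite{LM}. If $\gamma=0$, this is the case when all the moments of $f_0$ are finite; see \cite{V}.

\subsection{Main results}

\begin{theorem}\label{mr}
Assume \eqref{H}. Let $(f_t)_{t\ge0}$ be any weak solution satisfying \eqref{mom}, and assume that $f_0$ is not a Dirac mass.
\begin{enumerate}
\item[(i)] If $\lim_{\e\to0}\Lambda(\e)=\infty$, then $f_t$ has a density for all $t>0$.
\item[(ii)] If $\lim_{\e\to0}\Lambda(\e)/\log\log(1/\e)=\infty$, then $\int f_t|\log f_t|\,dv<\infty$ for all $t>0$.
\item[(iii)] If $\lim_{\e\to0}\Lambda(\e)/\log(1/\e)=\infty$, then for every $t_0>0$, the family $(f_t)_{t\ge t_0}$ is bounded in the Schwartz space.
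\end{enumerate}
If $f_0$ has an atom, the converse of each of these statements is true. Moreover, if $f_0$ has an atom and the condition in (iii) fails, then for each $q>1$, $f_t\notin L^q$ for all small $t>0$.
\end{theorem}

Thus there is nothing between the two extremes: as soon as one solution starting with an atom, other than a Dirac mass, immediately enters some $L^q$ with $q>1$, all the solutions of Theorem \ref{mr} immediately become smooth.

The thresholds come from the following two estimates.

\begin{theorem}\label{dec}
Assume \eqref{H} and let $(f_t)_{t\ge0}$ be a weak solution.
\begin{enumerate}
\item[(i)] Assume \eqref{mom}, that $f_0$ is not a Dirac mass and that $\Lambda$ is unbounded. For each $t_0>0$, there is $c>0$ such that for all $t>t_0$ and $\e\in(0,1)$, one can write $f_t=g+r$ with $g,r\ge0$ and
\[
\|\nabla g\|\le C_{t_0,t}\,\e^{-2},\qquad \|r\|\le e^{-c(t-t_0)\Lambda(\e)}.
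\]
\item[(ii)] For each $x\in\rr^3$, there is $C$ such that for all $t\ge0$ and $\e,\delta\in(0,1)$,
\[
f_t(\cB(x,2\delta))\ge e^{-Ct\Lambda(\e)}f_0(\cB(x,\delta))-Ct\,\e^{1-p}/\delta.
\]
\end{enumerate}
\end{theorem}

They also describe the entropy at and below its threshold.

\begin{cor}\label{delay}
In the setting of Theorem \ref{mr}, let $\lambda_0=\liminf_{\e\to0}\Lambda(\e)/\log\log(1/\e)$. If $\lambda_0>0$, the entropy of $f_t$ is finite for all large $t$. If $f_0$ has an atom, there is $c>0$ such that it is infinite whenever $t\lambda_0<c$.
\end{cor}

For instance, let $f_0$ have an atom. With $b(\theta)\asymp(\theta|\log\theta|)^{-1}$ near $0$, the entropy becomes finite, but only after a positive delay. With $b(\theta)\asymp(\theta|\log\theta|\log|\log\theta|)^{-1}$, the solution is immediately a function, and its entropy is infinite forever. The Debye--Yukawa kernels produce a finite entropy for all $s>0$, and they produce smoothness exactly when $s<2$.

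\begin{rk}
We do not treat soft potentials ($\gamma<0$), strong singularities ($b(\theta)\asymp\theta^{-1-\nu}$ with $\nu\ge1$), or cross sections that are not in product form. For $\gamma<0$, the collision frequency blows up near concentrations of $f_t$, and the estimates of Section \ref{exi} break down.
\end{rk}

\subsection{Motivation}

Fournier \cite{F15} showed that a finite initial entropy, which most of the theory of \eqref{be} takes for granted, is created by the equation when $b(\theta)\asymp\theta^{-1-\nu}$ with $\nu\in(0,1)$ and $\gamma+\nu>0$. His explanation is that a particle undergoes infinitely many collisions in any time interval. This argument involves no power law, and suggests that the absence of cutoff should be enough. In the same spirit, a conjecture of Villani, recorded by Morimoto and Yang \cite{MY}, asserts that without cutoff every measure other than a Dirac mass immediately becomes smooth.

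Theorem \ref{mr} says how far these predictions hold. Grad's cutoff is indeed the only obstruction to absolute continuity. Entropy and smoothness each need more, and the theorem gives the exact amount.

\subsection{Known regularization results}

\begin{itemize}
\item \textit{Power-law singularities.} Densities were first obtained from measure data by Malliavin calculus, for the Kac equation \cite{GM} and for $2D$ Maxwell molecules \cite{F00}. In $3D$, \cite{F15} gives a small Besov regularity for hard and moderately soft potentials. Morimoto and Yang \cite{MY} proved Villani's conjecture for Maxwell molecules, and Morimoto, Wang and Yang \cite{MWY} obtained Schwartz regularity for hard potentials and, under moment assumptions, for soft ones.

\item \textit{Debye--Yukawa kernels with $s<2$.} For Maxwell molecules and data with finite entropy, smoothing is due to Morimoto, Ukai, Xu and Yang \cite{MUXY}, and was refined by Barbaroux, Hundertmark, Ried and Vugalter \cite{BHRV}. The recent preprint of Tu and Wang \cite{TW} is devoted to Villani's conjecture for Debye--Yukawa kernels.

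\item \textit{Cutoff kernels.} Singularities persist, with an exponentially decreasing amplitude; see Abrahamsson \cite{Ab} and Mouhot and Villani \cite{MV}.

\item \textit{L\'evy processes.} The condition in Theorem \ref{mr}(iii) is the analogue of the criterion of Hartman and Wintner \cite{HW}; see also Knopova and Schilling \cite{KS}.
\end{itemize}
To our knowledge, no necessary and sufficient condition was known for \eqref{be}, even for Maxwell molecules.

\subsection{Comments on the method}

The proof in \cite{F15} freezes the coefficients on a time interval whose length is a power of the scale under study. Here one has to wait a time $1/\Lambda(\e)$ to see a single deflection of size $\e$, and $\Lambda$ may grow arbitrarily slowly. The freezing error is then far too large. The coercivity estimate of Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW} is an $L^2$ estimate, and is not adapted to solutions that lie in no $L^q$ with $q>1$.

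We follow a tagged particle in the given background $f_t$. If its partner is drawn from a regular part of $f_t$, one collision regularizes its law, and the later collisions do not destroy this regularity. The main point is to create the regular part out of nothing. We do so in three rounds, the particles produced by one round being the partners of the next.

Several ingredients are borrowed. Stopping at a regularizing jump and then propagating regularity was used by Fournier \cite{F08} for one-dimensional equations, and is close to the Duhamel expansions of \cite{Ab,MV}. Lemma \ref{circ}(ii) is an infinitesimal form of the coupling of Tanaka \cite{T}. Absorbing the growth of $|v-v_*|^\gamma$ by a weight of high degree is an idea of Desvillettes and Mouhot \cite{DM} and Heydecker \cite{He}. Balancing a weak error against a strong norm, as in Step 3 of Proposition \ref{low}, comes from \cite{FP,DR,BC}. We also rely on the theorem of Lions \cite{L} on the gain operator.

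\subsection{Heuristics}

Start a particle from an atom. With probability about $e^{-t\Lambda(\e)}$, it suffers no deflection larger than $\e$ before time $t$, and then stays within a power of $\e$ of its initial velocity. This mass tends to $0$ with $\e$ when $\Lambda$ is unbounded. It contributes about $e^{-t\Lambda(\e)}\log(1/\e)$ to the entropy, which explains the double logarithm. It is compatible with a bounded density only if it is at most a fixed power of $\e$, which explains the simple logarithm.

\subsection{Plan of the paper}

Section \ref{ml} contains the estimates on a single collision. In Section \ref{lin}, we state the properties of the linear flow of a tagged particle. We bound $f_t$ from below by a regular function in Section \ref{lower}, and deduce the decomposition in Section \ref{decs}. Higher derivatives are studied in Section \ref{high}, and the main results are proved in Section \ref{conclu}. The construction of the linear flow is postponed to Section \ref{exi}.

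\subsection{Notation}

The constants $C$ and $c>0$ may change at each occurrence. They depend on the cross section, on the solution and on the fixed parameters of each statement, but never on $\e$, $\delta$ or $h$. We write $z=v-v_*$, and $\cB(x,\delta)$ for an open ball. We fix a smooth radial probability density $\rho$ supported in $\cB(0,1)$, and put $\rho_\delta=\delta^{-3}\rho(\cdot/\delta)$. Note that
\begin{equation}\label{moll}
\|\mu\star\rho_\delta\|\le C\delta^{-1}\|\mu\|_*\qquad\text{for }\delta\in(0,1].
\end{equation}

\section{Main lemmas}\label{ml}

For $x\in\rr^3$, let $\varphi\in[0,2\pi)\mapsto\Gamma(x,\varphi)$ describe, at constant speed, the circle $\{y:y\perp x,\ |y|=|x|\}$. Then $d\sigma=\sin\theta\,d\theta\,d\varphi$ and
\[
v'=\cos^2(\theta/2)\,v+\sin^2(\theta/2)\,v_*+\cos(\theta/2)\sin(\theta/2)\,\Gamma(z,\varphi).
\]
Expanding the square gives $|v'|^2=\cos^2(\theta/2)|v|^2+\sin^2(\theta/2)|v_*|^2+\sin\theta\,\langle v,\Gamma(z,\varphi)\rangle$. Since $|\langle v,\Gamma(z,\varphi)\rangle|\le|v\wedge z|\le|v||v_*|$, we get
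\begin{equation}\label{vp}
|v'|\le\cos(\theta/2)|v|+\sin(\theta/2)|v_*|,\qquad W_j(v')\le\bW_j(v,v_*):=1+(|v|+|v_*|)^j.
\end{equation}
Of course, $\bW_j(v,v_*)\le C_jW_j(v)W_j(v_*)$. For $w\in\rr^3$ and $\alpha\in[0,\pi/2)$, define
\begin{align*}
K^w_\alpha\phi(w+x)&=\av\phi\big(w+\cos^2\alpha\,x+\cos\alpha\sin\alpha\,\Gamma(x,\varphi)\big)\,d\varphi,\\
T^w_\alpha u(w+x)&=\frac1{\cos^3\alpha}\,\av u\big(w+x+\tan\alpha\,\Gamma(x,\varphi)\big)\,d\varphi.
\end{align*}
The average over a collision can be read from either particle:
\begin{equation}\label{two}
\av\phi(v')\,d\varphi=K^{v_*}_{\theta/2}\phi(v)=K^v_{(\pi-\theta)/2}\phi(v_*).
\end{equation}

\begin{lem}\label{circ}
Write $K_\alpha=K_\alpha^w$, $T_\alpha=T^w_\alpha$ and $d(v)=|v-w|$.
\begin{enumerate}
\item[(i)] For $u,\phi\ge0$ measurable, $\int uK_\alpha\phi=\int\phi\,T_\alpha u$.
\item[(ii)] For $u,\phi\in W^{1,1}_{\rm loc}(\rr^3)$,
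\[
|\nabla K_\alpha\phi|\le K_\alpha|\nabla\phi|,\qquad|\nabla T_\alpha u|\le\frac{T_\alpha|\nabla u|}{\cos\alpha},\qquad|\nabla T_\alpha u-T_\alpha\nabla u|\le\tan\alpha\;T_\alpha|\nabla u|.
\]
\item[(iii)] For $u,\phi\in W^{1,1}_{\rm loc}(\rr^3\setminus\{w\})$,
\[
|K_\alpha\phi-\phi|\le d\int_0^\alpha K_a|\nabla\phi|\,da,\qquad|T_\alpha u-u|\le(1-\cos^3\alpha)T_\alpha|u|+\int_0^\alpha T_a(d|\nabla u|)\,da.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We take $w=0$. On the unit sphere, the average over the circle at angular distance $\alpha$ is a self-adjoint Markov operator. In polar coordinates, $K_\alpha$ is this average at radius $|x|\cos\alpha$, and $\cos^3\alpha\,T_\alpha$ is this average at radius $|x|/\cos\alpha$. This gives (i). It also shows that both operators are continuous on $L^1_{\rm loc}(\rr^3)$ and on $L^1_{\rm loc}(\rr^3\setminus\{0\})$, so that we may assume $u$ and $\phi$ smooth.

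For (ii), fix $x_0\ne0$. The averages do not depend on the origin chosen on each circle. For $x$ near $x_0$, we may thus take $\Gamma(x,\varphi)=(|x|/|x_0|)R_x\Gamma(x_0,\varphi)$, where $R_x$ is the rotation with axis $x_0\wedge x$ that sends $x_0/|x_0|$ to $x/|x|$. With $e_1=x_0/|x_0|$ and $e_2=\Gamma(x_0,\varphi)/|x_0|$, the differential of $\Gamma(\cdot,\varphi)$ at $x_0$ is
\[
J:\ e\mapsto\langle e,e_1\rangle e_2-\langle e,e_2\rangle e_1.
\]
It is antisymmetric with norm $1$, so that $\lambda I+\lambda'J$ has norm $(\lambda^2+\lambda'^2)^{1/2}$. Point (ii) follows from the chain rule. The origin plays no role, because $K_\alpha\phi$ and $T_\alpha u$ are continuous there.

For (iii), integrate along the curves $a\mapsto\cos^2a\,x+\cos a\sin a\,\Gamma(x,\varphi)$ and $a\mapsto x+\tan a\,\Gamma(x,\varphi)$. The first has speed $|x|$. The second has speed $|x|/\cos^2a$ and modulus $|x|/\cos a$.
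\end{proof}

For $1\le n\le\infty$, let $\Phi_n(z)=|z|^\gamma/(1+|z|^\gamma/n)$. These functions increase with $n$, we have $\Phi_n\le n$ and $\Phi_\infty-\Phi_n\le|z|^{2\gamma}/n$, and, uniformly in $n$,
\begin{equation}\label{phi}
|z||\nabla\Phi_n|\le\Phi_n,\qquad|z|^2|\nabla^2\Phi_n|\le C\Phi_n,\qquad\Phi_n(\lambda z)\le\lambda\Phi_n(z)\quad\text{for }\lambda\ge1.
\end{equation}
Writing $\Phi_n$ for $\Phi_n(\cdot-v_*)$, we set
\[
D^n_{\theta,v_*}u=T^{v_*}_{\theta/2}(\Phi_nu)-\Phi_nu,\qquad R^n_{\theta,v_*}u=\nabla D^n_{\theta,v_*}u-D^n_{\theta,v_*}\nabla u.
\]

\begin{lem}\label{comm}
There is an absolute constant $A\ge2$ such that for all $n$, $\theta\in(0,\pi/2]$, $v_*\in\rr^3$, $j\ge0$ and $u\in W^{1,1}$,
\begin{gather}
\|D^n_{\theta,v_*}u\|\le CW_2(v_*)\min\{M_2(u),\theta N_2(u)\},\label{D}\\
M_j(R^n_{\theta,v_*}u)\le A\theta\int\Phi_n(z)\Big(|\nabla u(v)|+\frac{|u(v)|}{|z|}\Big)\bW_j(v,v_*)\,dv.\label{R}
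\end{gather}
\end{lem}

\begin{proof}
Write $T=T^{v_*}_{\theta/2}$. By Lemma \ref{circ}(i), (iii) and \eqref{vp}, any scalar or vector function $q\in W^{1,1}_{\rm loc}(\rr^3\setminus\{v_*\})$ satisfies
\begin{equation}\label{Tq}
M_j(Tq-q)\le C\theta\int(|q|+|z||\nabla q|)\bW_j\,dv,
\end{equation}
with $C$ absolute. Taking $q=\Phi_nu$ and $j=0$ gives the second bound in \eqref{D}. The first one holds for any $u\in L^1$, since $\|Tq\|\le\|q\|$. Next,
\[
R^n_{\theta,v_*}u=\big[\nabla T(\Phi_nu)-T\nabla(\Phi_nu)\big]+(T-1)(u\nabla\Phi_n).
\]
We bound the bracket by Lemma \ref{circ}(ii), and the last term by \eqref{Tq} with $q=u\nabla\Phi_n$. Together with \eqref{phi}, this gives \eqref{R}.
\end{proof}

For two signed measures with finite second moments, $Q(g,u)$ is the distribution $\phi\mapsto\iint L\phi(v,v_*)g(dv_*)u(dv)$. By \eqref{two} and Lemma \ref{circ}(i),
\[
Q(g,u)=\int g(dv_*)\int\beta(d\theta)\,D^\infty_{\theta,v_*}u
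\]
whenever this integral converges absolutely in $L^1$. We put $[u]=M_2(u)+\sup_{0<|y|\le2}|y|^{-p}M_2(\Delta_yu)$.

\begin{lem}\label{tri}
For any function $u$, we have $\|Q(g,u)\|\le CM_2(g)[u]$. If $u$ is smooth and $|h|\le1$, then also $\|Q(\Delta_hg,u)\|\le C|h|M_2(g)N_2(u)$.
\end{lem}

\begin{proof}
We have $M_2(u-u\star\rho_\theta)+\theta N_2(u\star\rho_\theta)\le C\theta^p[u]$. Hence $\|D^\infty_{\theta,v_*}u\|\le CW_2(v_*)\theta^p[u]$ by \eqref{D}, and the first claim follows from \eqref{H}.

Next, $D^\infty_{\theta,v_*+y}u=\vartheta_{-y}D^\infty_{\theta,v_*}\vartheta_yu$. Thus the gradient of $D^\infty_{\theta,v_*}u$ with respect to $v_*$ is $-R^\infty_{\theta,v_*}u$. By \eqref{R} and \eqref{hardy}, its $L^1$ norm is at most $C\theta W_2(v_*)N_2(u)$. Therefore
\[
\|D^\infty_{\theta,v_*-h}u-D^\infty_{\theta,v_*}u\|\le C\theta|h|W_2(v_*)N_2(u),
\]
and it remains to integrate against $\beta(d\theta)g(dv_*)$.
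\end{proof}

\section{The linear flow}\label{lin}

In Sections \ref{lin} to \ref{high} and in Section \ref{exi}, we assume \eqref{H} and that $\Lambda$ is unbounded. We fix a weak solution satisfying \eqref{mom}, with $f_0$ not a Dirac mass. The generator of a tagged particle is
\[
\cA_t\phi(v)=\int L\phi(v,v_*)f_t(dv_*).
\]

\begin{prop}\label{flow}
There are an integer $k\ge2$ and a measurable family of Markov kernels, indexed by $0<s\le t$, with the following properties. We denote by $U_{s,t}$ their action on measures and by $P_{s,t}$ their action on functions. For all $t_0,\ell>0$, there is $C$ such that for $t_0\le s\le t\le s+\ell$:
\begin{enumerate}
\item[(i)] $M_k(U_{s,t}\mu)\le CM_k(\mu)$;
\item[(ii)] $N_k(U_{s,t}u)\le CN_k(u)$;
\item[(iii)] $\int(U_{s,t}u)^2W_k\le C\int u^2W_k$;
\item[(iv)] $|\nabla P_{s,t}\phi|\le C\lip(\phi)W_k$ for $\phi\in\lip_b$.
\end{enumerate}
Moreover, let $(g_\tau)$ and $(F_\tau)$ be measurable families of signed measures, with $M_{k+3}(g_\tau)$ and $\|F_\tau\|$ bounded on $[s,t]$. If $\partial_\tau g_\tau=Q(f_\tau,g_\tau)+F_\tau$, in integrated form and against test functions in $\lip_b$, then
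\begin{equation}\label{duh}
g_t=U_{s,t}g_s+\int_s^tU_{\tau,t}F_\tau\,d\tau.
\end{equation}
In particular, $f_t=U_{s,t}f_s$.
\end{prop}

This integer $k$ is fixed from now on. We will also mark some of the collisions. A \textit{marking} consists of a continuous function $\zeta:\rr^3\to[0,1]$, a continuous radial function $0\le\tilde\Phi\le\Phi_1$, and a measure $0\le\tilde\beta\le\beta$ supported away from $0$. The corresponding gain operator is defined by
\[
\int\phi\,dG(m,\mu)=\iint\zeta(v)\tilde\Phi(z)\int\tilde\beta(d\theta)\,K^{v_*}_{\theta/2}\phi(v)\,m(dv_*)\mu(dv).
\]
The next lemma splits the flow at the first marked collision with a partner drawn from $m$.

\begin{lem}\label{first}
Consider a marking, a measurable family of measures $0\le m_t\le f_t$ on a time interval starting at $s>0$, and a finite measure $\mu\ge0$. There is a measurable family $r_t\ge0$ such that
\begin{equation}\label{volt}
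U_{s,t}\mu=r_t+\int_s^tU_{\tau,t}G(m_\tau,r_\tau)\,d\tau.
\end{equation}
In particular, $r_t\le U_{s,t}\mu$ and $\|r_t\|=\|\mu\|-\int_s^t\|G(m_\tau,r_\tau)\|\,d\tau$.
\end{lem}

Both statements are proved in Section \ref{exi}.

\section{A regular lowerbound}\label{lower}

\begin{prop}\label{low}
For each $t_0>0$, there is a measurable family of functions $(m_t)_{t\ge t_0}$ such that
\[
0\le m_t\le f_t,\qquad\inf_{t\ge t_0}\|m_t\|>0,\qquad\sup_{t\ge t_0}N_k(m_t)<\infty.
\]
\end{prop}

We use the following result of Lions \cite{L}; see also \cite[Theorem 3.1]{MV}. If $\tilde\Phi\in C_c^\infty(\rr^3\setminus\{0\})$ and $\tilde\beta$ has a density in $C^\infty_c((0,\pi))$, the gain operator maps $L^2\times L^1$ and $L^1\times L^2$ continuously into $H^1(\rr^3)$. By weak approximation, $L^1$ may be replaced by the finite measures. With our notation,
\begin{equation}\label{lions}
\|G(u,\mu)\|_{H^1}\le C\|u\|_{L^2}\|\mu\|.
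\end{equation}

\begin{proof}[Proof of Proposition \ref{low}]
Let $\ell=t_0/4$. Steps 1 and 2 describe one round of the construction, which is then run three times.

\step1 Let $I$ be a compact interval of length at most $4\ell$, starting at some $s\ge\ell$. Suppose given, on $I$, a measurable family $0\le m_t\le f_t$ with $\|m_t\|\ge\kappa>0$. The constants below depend on $\kappa$ but not on $I$. We first find a marking for which
\begin{equation}\label{rate}
\|G(m_t,f_t)\|\ge c\qquad\text{for }t\in I.
\end{equation}
By conservation of energy, there is $R$ such that $m_t(\cB(0,R))\ge\kappa/2$. The variance $\Theta$ of $f_t$ does not depend on $t$, and is positive because $f_0$ is not a Dirac mass. Thus $\int|z|^2f_t(dv)\ge\Theta$ for every $v_*$. By \eqref{mom}, there is $R'$ such that $\int_{|v|>R'}|z|^2f_t(dv)\le\Theta/4$ whenever $|v_*|\le R$. For such $v_*$,
\[
f_t\big(\{v:|v|\le R',\ |z|\ge\sqrt\Theta/2\}\big)\ge\frac{\Theta}{2(R+R')^2}.
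\]
Choose $\zeta$ with compact support and equal to $1$ on $\{|v|\le R'\}$. Choose $\tilde\Phi\in C_c^\infty(\rr^3\setminus\{0\})$ positive on $\{\sqrt\Theta/2\le|z|\le R+R'\}$. By the last line of \eqref{H}, we can choose $\tilde\beta\ne0$ with a density in $C_c^\infty((0,\pi/2))$. Then \eqref{rate} holds.

Let $(r_t)$ be given by Lemma \ref{first} with $\mu=f_s$. Keeping $(r_t)$ fixed, we define a linear operator on the families $\mu=(\mu_t)_{t\in I}$ of signed measures by
\[
(\cG\mu)_t=\int_s^tU_{\tau,t}G(\mu_\tau,r_\tau)\,d\tau.
\]
Then $(\cG m)_t=f_t-r_t$ lies between $0$ and $f_t$. Its mass $y(t)$ satisfies $y(s)=0$ and, by \eqref{rate},
\[
y'(t)=\|G(m_t,f_t)\|-\|G(m_t,f_t-r_t)\|\ge c-Cy(t).
\]
Hence $\|(\cG m)_t\|\ge c$ for $t\ge s+\ell$.

\step2 We check that, all the norms being understood as suprema over $t\in I$,
\begin{equation}\label{G}
\|\cG\mu\|_*\le C\|\mu\|_*,\qquad N_k(\cG\mu)\le C\|\mu\|_{L^2},\qquad\|\cG\mu\|_{L^2}\le C\|\mu\|^{2/5}\|\mu\|_{L^2}^{3/5}.
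\end{equation}
The measures $G(\mu_\tau,r_\tau)$ are supported in a fixed ball, where the weights are harmless. The second bound thus follows from \eqref{lions} and Proposition \ref{flow}(ii). The third one follows from \eqref{lions}, from Proposition \ref{flow}(iii), from $\|G(\mu_\tau,r_\tau)\|\le C\|\mu_\tau\|$ and from the inequality $\|u\|_{L^2}\le\|u\|^{2/5}\|u\|_{L^6}^{3/5}\le C\|u\|^{2/5}\|u\|_{H^1}^{3/5}$.

For the first bound, let $|\phi|\le1$ and $\lip(\phi)\le1$. By \eqref{two}, $\int\phi\,d(\cG\mu)_t=\int_s^t\int\Psi_\tau\,d\mu_\tau\,d\tau$, where
\[
\Psi_\tau(v_*)=\int r_\tau(dv)\,\zeta(v)\tilde\Phi(v-v_*)\int\tilde\beta(d\theta)\,K^v_{(\pi-\theta)/2}(P_{\tau,t}\phi)(v_*).
\]
By Proposition \ref{flow}(iv) and Lemma \ref{circ}(ii), we have $|\Psi_\tau|+\lip(\Psi_\tau)\le C$, as desired.

\step3 Fix $s\ge\ell$. We run a first round on $[s,s+4\ell]$ with $m=f$, and get an operator $\cG_1$ and a family $m^1=\cG_1f$. We run a second round on $[s+\ell,s+4\ell]$ with $m=m^1$, and get $\cG_2$ and $m^2=\cG_2\cG_1f$. On $[s+2\ell,s+4\ell]$, we have $0\le m^2_t\le f_t$ and $\|m^2_t\|\ge c_2$ for some $c_2>0$. Let us show that $m^2$ is uniformly integrable.

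For $\delta\in(0,1]$, put $u^\delta=\cG_2\cG_1(f\star\rho_\delta)$. We have $\|f\star\rho_\delta-f\|_*\le\delta$ and $\|f\star\rho_\delta\|_{L^2}\le C\delta^{-3/2}$. By \eqref{G}, $\|\cG_1(f\star\rho_\delta)\|_{L^2}\le C\delta^{-9/10}$, and then
\[
\|u^\delta-m^2\|_*\le C\delta,\qquad N_k(u^\delta)\le C\delta^{-9/10}.
\]
By \eqref{moll}, $\|u\|\le C\eta^{-1}\|u\|_*+\eta\|\nabla u\|$ for any $u$ and any $\eta\in(0,1]$. With $\eta=\delta^{19/20}$, this gives $\|u^\delta-u^{\delta/2}\|\le C\delta^{1/20}$. Summing over dyadic scales, we find that $m^2_t$ is a function and that $\|m^2-u^\delta\|\le C\delta^{1/20}$. By \eqref{hardy}, for all $\lambda>0$,
\[
\int(m_t^2-\lambda)_+\le C\delta^{1/20}+\lambda^{-1/2}\|u^\delta_t\|_{L^{3/2}}^{3/2}\le C\delta^{1/20}+C\lambda^{-1/2}\delta^{-27/20}.
\]
We can therefore fix $\lambda$, independent of $s$ and $t$, such that $\bar m_t=\min(m^2_t,\lambda)$ has mass at least $c_2/2$ on $[s+2\ell,s+4\ell]$.

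\step4 We run a third round on $[s+2\ell,s+4\ell]$ with $m=\bar m$, and set $m^3=\cG_3\bar m$. On $[s+3\ell,s+4\ell]$, we have $0\le m^3_t\le f_t$ and $\|m^3_t\|\ge c$. Moreover $N_k(m^3_t)\le C$ by \eqref{G}, because $\|\bar m_t\|_{L^2}^2\le\lambda$. As $s$ ranges over $\ell,2\ell,3\ell,\dots$, these intervals cover $[t_0,\infty)$.
\end{proof}

\section{Decomposition of the flow}\label{decs}

\begin{prop}\label{split}
For each $t_0>0$, there is $c>0$ with the following property. Let $t_0\le s\le t\le s+\ell$, let $\e\in(0,1)$ and let $\mu\ge0$ satisfy $M_k(\mu)<\infty$. Then $U_{s,t}\mu=g+r$ with $g,r\ge0$ and
\[
N_k(g)\le C_{t_0,\ell}\,\e^{-2}M_k(\mu),\qquad\|r\|\le e^{-c(t-s)\Lambda(\e)}\|\mu\|.
\]
\end{prop}

\begin{proof}
We apply Lemma \ref{first} with the family $(m_t)$ of Proposition \ref{low} and with the marking $\zeta=1$, $\tilde\Phi=\Phi_1$, $\tilde\beta=\mathbf 1_{\{\theta>\e\}}\beta$. We take $r=r_t$, and $g$ is the integral in \eqref{volt}.

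\step1 The functions $m_\tau$ are bounded in $L^{3/2}$ and their masses are bounded below. Hence a fixed part of their mass lies outside every ball of some fixed small radius, and $\int\Phi_1(v-v_*)m_\tau(v_*)\,dv_*\ge c$ for all $v$ and all $\tau\ge t_0$. Consequently $\|G(m_\tau,r_\tau)\|\ge c\Lambda(\e)\|r_\tau\|$, and the bound on $\|r\|$ follows from Lemma \ref{first}.

\step2 Fix $v$, and let $q=\Phi_1(\cdot-v)m_\tau$. By \eqref{phi} and \eqref{hardy}, $N_k(q)\le C$ uniformly in $v$ and $\tau$. By the second formula in \eqref{two} and Lemma \ref{circ}(i), the image of the Dirac mass at $v$ is
\[
G(m_\tau,\boldsymbol\delta_v)=\int_{\theta>\e}T^v_{(\pi-\theta)/2}\,q\;\beta(d\theta).
\]
Lemma \ref{circ}(ii) extends to functions of bounded variation by mollification. Using it with $\cos((\pi-\theta)/2)\ge\theta/\pi$, and recalling \eqref{vp}, we get
\[
N_k(G(m_\tau,\boldsymbol\delta_v))\le CW_k(v)\int_{\theta>\e}\theta^{-1}\beta(d\theta)\le C\e^{-2}W_k(v).
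\]
Since $r_\tau\le U_{s,\tau}\mu$, Proposition \ref{flow}(i) gives $N_k(G(m_\tau,r_\tau))\le C\e^{-2}M_k(\mu)$. We conclude by Proposition \ref{flow}(ii).
\end{proof}

\begin{cor}\label{smooth}
Assume that $\Lambda(\e)/\log(1/\e)\to\infty$. Fix $t_0>0$ and $a\in(0,1)$. For all $s\ge t_0$, all signed measures $\mu$ with $M_k(\mu)<\infty$ and all $|h|\le1$,
\[
\|\Delta_hU_{s,s+t_0}\mu\|\le C|h|^aM_k(\mu),\qquad\|U_{s,s+t_0}\Delta_h\mu\|\le C|h|^{1/3}M_k(\mu).
\]
\end{cor}

\begin{proof}
Write $U=U_{s,s+t_0}$ and $P=P_{s,s+t_0}$. By assumption, $e^{-ct_0\Lambda(\e)}\le C_j\e^j$ for every $j$. Proposition \ref{split}, applied to $\mu_+$ and $\mu_-$, gives $\|\Delta_hU\mu\|\le C_j(|h|\e^{-2}+\e^j)M_k(\mu)$. The first bound follows by choosing $\e=|h|^{(1-a)/2}/2$ and $j$ large.

Let now $q=U\Delta_h\mu$. Since $\int\phi\,dq=\int\Delta_{-h}P\phi\,d\mu$, Proposition \ref{flow}(iv) shows that $\|q\|_*\le C|h|M_k(\mu)$. The first bound, with $a=1/2$, shows that $\|q-q\star\rho_\eta\|\le C\eta^{1/2}M_k(\mu)$. By \eqref{moll}, $\|q\|\le C(|h|/\eta+\eta^{1/2})M_k(\mu)$, and we choose $\eta=|h|^{2/3}$.
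\end{proof}

\section{Higher regularity}\label{high}

The function $|z|^\gamma$ is not smooth, so we do not differentiate the cross section any further. We use instead that \eqref{be} is invariant under translations.

\begin{prop}\label{boot}
Assume that $\Lambda(\e)/\log(1/\e)\to\infty$. Then $\sup_{t\ge t_0}\|f_t\|_{B^a_{1,\infty}}<\infty$ for all $t_0>0$ and $a>0$.
\end{prop}

\begin{proof}
Let $a_*$ be the supremum of the exponents $a$ for which this bound holds for all $t_0>0$. By Corollary \ref{smooth} and \eqref{mom}, $a_*\ge1$. We assume that $a_*<\infty$ and derive a contradiction. The symbol $O(|h|^{x-})$ denotes a quantity bounded by $C_{\eta,t_0}|h|^{x-\eta}$, for all $\eta>0$, $t\ge t_0>0$ and $|h|\le1$.

\step1 For all integers $i\ge1$ and $j\ge0$,
\begin{equation}\label{diff}
M_j(\Delta_h^if_t)=O(|h|^{\min(i,a_*)-}),\qquad[\Delta_h^if_t]=O(|h|^{\min(i,a_*-p)-}).
\end{equation}
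Indeed, the Littlewood--Paley block of $f_t$ of frequency $2^l$ has $L^1$ norm at most $C_a2^{-la}$, for each $a<a_*$. The operator $\Delta_h$ acts on it with norm at most $C\min(1,2^l|h|)$. Summing over $l$, we find that $\|\Delta_h^if_t\|\le C|h|^{a'}$ if $0\le a'<\min(i,a_*)$, and that
\[
\|\Delta_y\Delta_h^if_t\|\le C|y|^a|h|^{a'}\qquad\text{if }0\le a<1,\quad0\le a'<i,\quad a+a'<a_*.
\]
By \eqref{mom} and H\"older's inequality, any polynomial weight can be inserted at the price of an arbitrarily small loss in the exponents. This proves \eqref{diff}.

\step2 Fix an integer $n\ge2a_*+2$ and put $g_t=\Delta_h^nf_t$. Since $\vartheta_hQ(f,f)=Q(\vartheta_hf,\vartheta_hf)$, the discrete Leibniz rule gives $\partial_tg_t=Q(f_t,g_t)+F_t$, where
\[
F_t=\sum_{i=1}^n\binom niQ\big(\Delta_h^if_t,\Delta_h^{n-i}\vartheta_{ih}f_t\big).
\]
We show that $\|F_t\|=O(|h|^{(a_*+1-p)-})$.

For $1\le i\le n-1$, Lemma \ref{tri} and \eqref{diff} bound the $i$th term with the exponent
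\[
\min(i,a_*)+\min(n-i,a_*-p).
\]
One of $i$ and $n-i$ exceeds $a_*$, and $a_*\ge1$. This exponent is thus at least $a_*+1-p$.

The last term is $Q(\Delta_hw,u)$, with $w=\Delta_h^{n-1}f_t$ and $u=\vartheta_{nh}f_t$. Let $u_1=u\star\rho_{|h|}$ and $a\in(p,1)$. By \eqref{diff} with $i=1$, we have $N_2(u_1)\le C|h|^{a-1}$, $M_2(u-u_1)\le C|h|^a$ and $M_2(\Delta_y(u-u_1))\le C\min(|y|,|h|)^a$. In particular $[u-u_1]\le C|h|^{a-p}$. The two bounds of Lemma \ref{tri} give
\[
\|Q(\Delta_hw,u)\|\le CM_2(w)\big(|h|N_2(u_1)+[u-u_1]\big)\le C|h|^{a-p}M_2(w).
\]
This is enough, because $M_2(w)=O(|h|^{a_*-})$ and $a$ is arbitrarily close to $1$.

\step3 For $t\ge2t_0$ and $s=t-t_0$, we deduce from \eqref{duh} and Corollary \ref{smooth} that
\[
\|\Delta_h^nf_t\|\le\|U_{s,t}\Delta_h(\Delta_h^{n-1}f_s)\|+\int_s^t\|F_\tau\|\,d\tau\le C|h|^{1/3}M_k(\Delta_h^{n-1}f_s)+\int_s^t\|F_\tau\|\,d\tau.
\]
The right-hand side is $O(|h|^{(a_*+\min(1/3,1-p))-})$. Since $n>a_*+1$ and $t_0$ is arbitrary, this contradicts the definition of $a_*$.
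\end{proof}

\section{Conclusion}\label{conclu}

\begin{proof}[Proof of Theorem \ref{dec}]
Point (i) is Proposition \ref{split} with $s=t_0$ and $\mu=f_{t_0}$.

For (ii), let $\phi(v)=\min\{1,(2-|v-x|/\delta)_+\}$. We always have $\phi(v')-\phi(v)\ge-\phi(v)$, and also $\phi(v')-\phi(v)\ge-\delta^{-1}\theta|z|\mathbf 1_{\cB(x,2)}(v)$. We use the first bound for $\theta>\e$ and the second one for $\theta\le\e$. Since the energy is constant and $\int_0^\e\theta\,\beta(d\theta)\le C\e^{1-p}$,
\[
\int L\phi(v,v_*)f_t(dv_*)\ge-C\Lambda(\e)\phi(v)-C\e^{1-p}/\delta.
\]
Thus $y(t)=\int\phi\,df_t$ satisfies $y'\ge-C\Lambda(\e)y-C\e^{1-p}/\delta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr} and Corollary \ref{delay}]
Steps 1 and 2 prove the direct statements, and Step 3 their converses.

\step1 Assume that $\Lambda$ is unbounded, and let $t>t_0>0$. By Theorem \ref{dec}(i), the singular part of $f_t$ has mass at most $e^{-c(t-t_0)\Lambda(\e)}$ for every $\e$. It therefore vanishes, which proves (i).

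The same decomposition and \eqref{hardy} give
\[
\int(f_t-\e^{-8})_+\le\|r\|+\e^4\|g\|_{L^{3/2}}^{3/2}\le e^{-c(t-t_0)\Lambda(\e)}+C_{t_0,t}\,\e.
\]
Since $x\log_+x\le x+\int_1^\infty(x-\lambda)_+\,d\lambda/\lambda$ for $x\ge0$, the substitution $\lambda=\e^{-8}$ yields
\begin{equation}\label{ent}
\int f_t\log_+f_t\le C_{t_0,t}+8\int_0^1e^{-c(t-t_0)\Lambda(\e)}\,\frac{d\e}\e.
\end{equation}
The negative part of $f_t\log f_t$ is integrable because the energy is finite. The integral in \eqref{ent} converges as soon as $c(t-t_0)\lambda_0>1$. If $\lambda_0=\infty$, we take $t_0=t/2$ and obtain (ii). If $\lambda_0>0$, we take $t_0=1$ and obtain the first part of Corollary \ref{delay}.

\step2 Under the assumption of (iii), Proposition \ref{boot} shows that $\hat f_t$ decays faster than any power, uniformly in $t\ge t_0$. By \eqref{mom}, each derivative of $\hat f_t$ is bounded, uniformly in $t\ge t_0$. By interpolation on unit balls, these derivatives also decay faster than any power. This proves (iii).

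\step3 Assume now that $f_0(\{x\})=\kappa>0$. We apply Theorem \ref{dec}(ii) with $\delta=\e^{(1-p)/2}$, and find
\begin{equation}\label{atom}
\omega(\delta):=f_t(\cB(x,2\delta))\ge\kappa e^{-Ct\Lambda(\e)}-Ct\delta.
\end{equation}
If $\Lambda$ is bounded, letting $\e\to0$ shows that $f_t(\{x\})>0$ for all $t$. This is the converse of (i).

Suppose that $\lambda_0<\infty$ and that $Ct\lambda_0<a<1$, with $C$ as in \eqref{atom}. Along a sequence $\delta\to0$, we have $\omega(\delta)\ge c(\log(1/\delta))^{-a}$. If $f_t$ has a density, Jensen's inequality gives, along this sequence,
\[
\int_{\cB(x,2\delta)}f_t\log f_t\ge\omega(\delta)\log\frac{\omega(\delta)}{|\cB(x,2\delta)|}\ge c\,(\log(1/\delta))^{1-a}\longrightarrow\infty.
\]
The entropy of $f_t$ is thus infinite. This proves the converse of (ii) and the second part of Corollary \ref{delay}.

Suppose finally that $\liminf_{\e\to0}\Lambda(\e)/\log(1/\e)<\infty$. There is then $C'$ such that, for each $t<1/C'$, we have $\omega(\delta)\ge c\delta^{C't}$ along a sequence $\delta\to0$. But $f_t\in L^q$ would imply $\omega(\delta)\le C\delta^{3(1-1/q)}$. Hence $f_t\notin L^q$ when $C't<\min\{1,3(1-1/q)\}$. This proves the last assertion of Theorem \ref{mr}, and in particular the converse of (iii).
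\end{proof}

\begin{rk}
The condition in (iii) remains necessary for initial data with finite entropy. If $f_0(\cB(x,\delta))\ge c\delta^2$, as for $f_0$ proportional to $|v|^{-1}e^{-|v|^2}$, apply Theorem \ref{dec}(ii) with $\delta=\e^{(1-p)/5}$. When the condition fails, we get $f_t(\cB(x,2\delta))\ge c\delta^{2+C't}-Ct\delta^4$ along a sequence $\delta\to0$, so that $f_t$ is unbounded for small $t$.
\end{rk}

\section{Existence of the linear flow}\label{exi}

We still have to prove Proposition \ref{flow} and Lemma \ref{first}. For $n<\infty$, let $\beta_n=\mathbf 1_{\{\theta>1/n\}}\beta$. The operators $\cA^n_t$ and $Q^n$ are defined like $\cA_t$ and $Q$, with $\Phi_n$ and $\beta_n$ in place of $|z|^\gamma$ and $\beta$. The following estimate relies on the absence of cutoff.

\begin{lem}\label{pov}
Let $A$ be as in Lemma \ref{comm}. There are integers $k\ge2$ and $n_0$ such that for all $j\ge k$, $n\ge n_0$, $t\ge t_0>0$ and $v\in\rr^3$,
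\[
\int f_t(dv_*)\,\Phi_n(z)\int\beta_n(d\theta)\Big[K^{v_*}_{\theta/2}W_j(v)-W_j(v)+A\theta\bW_j(v,v_*)\Big]\le C_{j,t_0}W_j(v).
\]
\end{lem}

\begin{proof}
Put $E=1+|v|^{j-1}|v_*|+|v_*|^j$. By \eqref{vp}, the bracket is at most
\[
\big(\cos^j(\theta/2)-1+A\theta\big)|v|^j+C_j\theta E.
\]
Since $\beta$ is infinite, $\int(1-\cos^j(\theta/2))\beta_n(d\theta)$ increases to infinity as $j,n\to\infty$. We choose $k$ and $n_0$ so that it exceeds $A\int\theta\,\beta(d\theta)$ for $j\ge k$ and $n\ge n_0$. The integral in $\theta$ is then at most $C_jE$. Finally, $\Phi_n(z)E\le(1+|v|+|v_*|)E\le CW_j(v)W_{j+1}(v_*)$, and we use \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flow}]
Let $n\ge n_0$. The total jump rate $\nu^n_t(v)=\Lambda(1/n)\int\Phi_n(z)f_t(dv_*)$ is bounded by $\bar\nu=n\Lambda(1/n)$. Thus $\cA^n_t$ generates Markov kernels, given by the usual exponential series. We call $U^n_{s,t}$ and $P^n_{s,t}$ their actions on measures and on functions.

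By \eqref{mom}, \eqref{hardy} and Lemmas \ref{circ} and \ref{comm}, the operators $Q^n(f_t,\cdot)$ are bounded, uniformly in $t\ge t_0$, for each of the norms $M_j$ and $L^2(W_k)$, and on the subspace of $W^{1,1}$ normed by $N_k$. The operators $\cA^n_t$ are bounded on $\lip_b$. The computations below therefore concern linear ordinary differential equations in Banach spaces. We write $K=K^{v_*}_{\theta/2}$ and $T=T^{v_*}_{\theta/2}$. No constant $C$ depends on $n$.

\step1 Lemma \ref{pov} gives $\cA_t^nW_j\le C_jW_j$ for $j\ge k$. Hence $P^n_{s,t}W_j\le C_jW_j$, which is (i) for $U^n$.

\step2 Let $u_t=U^n_{s,t}u$, with $u\in W^{1,1}$ and $N_k(u)<\infty$. Then
\[
\partial_t\nabla u_t=Q^n(f_t,\nabla u_t)+\int f_t(dv_*)\int\beta_n(d\theta)\,R^n_{\theta,v_*}u_t.
\]
Since $|T(\Phi_n\nabla u_t)|\le T(\Phi_n|\nabla u_t|)$, we obtain
\[
\frac d{dt}M_k(\nabla u_t)\le\int|\nabla u_t|\,\cA_t^nW_k+\int f_t(dv_*)\int\beta_n(d\theta)\,M_k(R^n_{\theta,v_*}u_t).
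\]
We insert \eqref{R}. By Lemma \ref{pov}, the terms containing $|\nabla u_t|$ add up to at most $CM_k(\nabla u_t)$. The remaining term is at most
\[
C\int f_t(dv_*)W_k(v_*)\int|u_t(v)|\big(1+|z|^{-1}\big)W_k(v)\,dv\le CN_k(u_t),
\]
by \eqref{hardy}. Step 1 and Gr\"onwall's lemma give (ii) for $U^n$. It extends to functions of bounded variation by mollification and lower semicontinuity.

\step3 Let $u_t=U^n_{s,t}u$ with $u\in L^2(W_k)$, so that $\frac d{dt}\int u_t^2W_k=2\int u_t\,\cA^n_t(u_tW_k)$. We have $2u_tK(u_tW_k)\le u_t^2KW_k+K(u_t^2W_k)$. By Lemma \ref{circ}(i), $\int\Phi_nK(u_t^2W_k)=\int u_t^2W_k\,T\Phi_n$, and by \eqref{phi}, $T\Phi_n\le\cos^{-4}(\theta/2)\Phi_n\le(1+2\theta)\Phi_n$. Consequently,
\[
\frac d{dt}\int u_t^2W_k\le\int dv\,u_t^2\int f_t(dv_*)\,\Phi_n\int\beta_n(d\theta)\big[KW_k-W_k+2\theta W_k\big]\le C\int u_t^2W_k,
\]
by Lemma \ref{pov}. This gives (iii) for $U^n$.

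\step4 Fix $t$ and $\phi\in\lip_b$. Let $\psi_s=P^n_{s,t}\phi$ and $y(s)=\|\nabla\psi_s/W_k\|_{L^\infty}$. From $-\partial_s\psi_s=\cA^n_s\psi_s$, we get
\[
(\bar\nu-\partial_s)\nabla\psi_s=(\bar\nu-\nu^n_s)\nabla\psi_s+\int f_s(dv_*)\int\beta_n(d\theta)\big[\Phi_n\nabla K\psi_s+(K\psi_s-\psi_s)\nabla\Phi_n\big].
\]
By Lemma \ref{circ}(ii), (iii) and \eqref{phi}, the bracket has modulus at most $y(s)\Phi_n[KW_k+\theta\bW_k]$. By Lemma \ref{pov}, the whole right-hand side then has modulus at most $(\bar\nu+C)y(s)W_k$. Therefore
\[
y(s)\le e^{-\bar\nu(t-s)}y(t)+(\bar\nu+C)\int_s^te^{-\bar\nu(\tau-s)}y(\tau)\,d\tau.
\]
Gr\"onwall's lemma yields $y(s)\le e^{C(t-s)}y(t)$, which is (iv) for $P^n$.

\step5 We now let $n\to\infty$. With $\psi_\tau=P^n_{\tau,t}\phi$, Step 4 gives $|\psi_\tau(v')-\psi_\tau(v)|\le C\lip(\phi)\theta|z|\bW_k$. Hence, for $n\le n'\le\infty$ and with $\cA^\infty=\cA$,
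\begin{equation}\label{err}
|(\cA^{n'}_\tau-\cA^n_\tau)\psi_\tau|\le C\lip(\phi)\,\eta_nW_{k+3},\qquad\eta_n=\frac1n+\int_0^{1/n}\theta\,\beta(d\theta)\longrightarrow0.
\end{equation}
For finite $n'$, the identity $P^{n'}_{s,t}\phi-P^n_{s,t}\phi=\int_s^tP^{n'}_{s,\tau}(\cA^{n'}_\tau-\cA^n_\tau)\psi_\tau\,d\tau$ and Step 1 show that $P^n_{s,t}\phi$ converges locally uniformly. The kernels are tight by Step 1, so they converge weakly to Markov kernels, which define $U_{s,t}$ and $P_{s,t}$. The bounds (i) to (iv) pass to the limit by lower semicontinuity.

Finally, let $g$ and $F$ be as in the statement. The function $\psi_\tau$ and its time derivative are bounded in $\lip_b$ for fixed $n$, so $\psi_\tau$ is an admissible test function, and
\[
\int\phi\,dg_t=\int\psi_s\,dg_s+\int_s^t\int\psi_\tau\,dF_\tau\,d\tau+\int_s^t\int(\cA_\tau-\cA^n_\tau)\psi_\tau\,dg_\tau\,d\tau.
\]
The last term tends to $0$ by \eqref{err}, and \eqref{duh} follows.
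\end{proof}

\begin{proof}[Proof of Lemma \ref{first}]
We have $\|G(m_\tau,r)\|\le\|\tilde\beta\|\,\|r\|$. Thus \eqref{volt} is a linear Volterra equation, with a unique solution $r_t$ given by a Picard series that converges in total variation. Only its sign has to be checked.

Let $r^n_t$ be the solution obtained when $U$ is replaced by $U^n$. It solves $\partial_tr^n_t=Q^n(f_t,r^n_t)-G(m_t,r^n_t)$ with $r^n_s=\mu$. For $n$ large, we have $\tilde\beta\le\beta_n$ and $\zeta\tilde\Phi\le\Phi_n$. Since $m_t\le f_t$, the operator $G(m_t,\cdot)$ is dominated by the gain part of $Q^n(f_t,\cdot)$, whence $r^n_t\ge0$.

The Picard series of $r^n_t$ converges uniformly in $n$. By induction, each of its terms converges weakly to the corresponding term for $r_t$: indeed, $G(m_\tau,\cdot)$ is weakly continuous on nonnegative measures, and $P^n_{\tau,t}\phi\to P_{\tau,t}\phi$ boundedly and locally uniformly for $\phi\in\lip_b$. Thus $r^n_t\to r_t$ weakly, and $r_t\ge0$.
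\end{proof}

\end{document}
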